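\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={15cm, 22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\length}{\operatorname{length}}

\title{Thresholds of ideals and Berkovich positivity functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

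\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ro\'e and Urbinati on the semicontinuity and continuity of Seshadri constants and asymptotic orders of vanishing as functions on the Berkovich space. All of its parts follow from one formula, which expresses these functions as suprema over ideal sheaves. The part previously known for surfaces is obtained in every dimension.

We also show that continuity of the Seshadri constant can fail on a cone of valuations centered along a line in $\bbP^3$. This disproves a conjecture of the same authors.
\end{abstract}

\section{Introduction}

Local positivity of a divisor can be measured at a valuation as well as at a point. The way such measures vary with the valuation was studied on the plane in \cite{DHKRS17}, in connection with Nagata's conjecture. Ro\'e and Urbinati \cite{RU25} took up the question on an arbitrary smooth projective variety $X$ over an algebraically closed field of characteristic zero.

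Let $\frX$ be the Berkovich analytification of $X$ for the trivial absolute value. A seminorm $\xi\in\frX$ has valuation ideals $\fra_{\xi,m}$, and each of them defines an anti-effective Cartier \textbf{b}-divisor $Z(\fra_{\xi,m})$. Following \cite[Definition 5.4]{RU25}, a divisor $D$ gives two functions on $\frX$:
\begin{itemize}
\item the \emph{asymptotic order of vanishing}
\[
\omega(D,\xi)=\limsup_{m\to\infty}\ \sup\{t \mid mD+tZ(\fra_{\xi,m})\text{ is pseudoeffective}\};
\]
\item the \emph{Seshadri constant}
\[
\varepsilon(D,\xi)=\limsup_{m\to\infty}\ \sup\{t \mid mD+tZ(\fra_{\xi,m})\text{ is nef}\}.
\]
\end{itemize}
Write $\frX_x$ for the set of seminorms centered at a closed point $x\in X$. Write $\Delta_{\pi,p,z}$ for the cone of seminorms which are monomial in a regular system of parameters $z$ at a point $p$ of a model $\pi\colon X_\pi\to X$. We prove the following.

\begin{theorem}[\ref{thm:omega}, \ref{thm:epsilon}]\label{thm:main}
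Let $D$ be an $\bbR$-divisor on $X$, or more generally an $\bbR$-Cartier \textbf{b}-divisor.
\begin{enumerate}
\item If $D$ is pseudoeffective, then $\omega(D,\cdot)$ is lower semicontinuous on $\frX$ and continuous in the interior of every cone $\Delta_{\pi,p,z}$.
\item If $D$ is nef, then $\varepsilon(D,\cdot)$ is continuous in the interior of every cone $\Delta_{\pi,p,z}$ such that $\pi(p)$ is a closed point.
\item If $D$ is nef, then $\varepsilon(D,\cdot)$ is lower semicontinuous on $\frX_x$ for every closed point $x\in X$.
\end{enumerate}
\end{theorem}

This contains the main theorem of Ro\'e and Urbinati, \cite[Theorem 1.3]{RU25}, whose precise form is given there by Theorems 5.11, 5.14 and 6.8 and Proposition 5.12. They prove (2) when $p$ itself is closed, and (3) when $X$ is a surface.

The hypothesis that $p$ is closed is not repeated in the introduction of \cite{RU25}. It is part of their Theorem 5.14, and their Conjecture 5.15 predicts that it can be removed. Part (2) removes it when the center on $X$ is a closed point. In general the conjecture is false.

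\begin{theorem}[\ref{thm:example}]\label{thm:intro-example}
Let $H$ be a plane in $\bbP^3$. There is a two-dimensional cone of monomial valuations, centered at the generic point of a line, such that $\varepsilon(H,\cdot)$ is discontinuous at an interior point of the cone.
\end{theorem}

The proof of Theorem \ref{thm:main} starts from the pseudoeffective and nef thresholds $\omega(D;\fra)$ and $\varepsilon(D;\fra)$ of a single ideal $\fra$. With $v_\xi=-\log\|\cdot\|_\xi$, we show that
\begin{equation}\label{eq:intro}
\omega(D,\xi)=\sup_{\fra}\,v_\xi(\fra)\,\omega(D;\fra),
\qquad
\varepsilon(D,\xi)=\sup_{V(\fra)\subseteq\{x\}}v_\xi(\fra)\,\varepsilon(D;\fra),
\end{equation}
the second formula being for $\xi\in\frX_x$. The range of each supremum is independent of $\xi$, which gives lower semicontinuity. Each term is monotone and homogeneous in $v_\xi$, which gives upper semicontinuity on cones. The only geometric input is Lemma \ref{lem:monotone}, on the nef thresholds of two nested ideals cosupported at a point.

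To our knowledge, the only earlier proof of the whole theorem is that of \cite{RU25}. There the Seshadri constant is written as an infimum over curves, and (2) comes from toric computations and Lipschitz bounds uniform in the curve. Part (3) is then reached through the retractions of $\frX$ onto cone complexes. The continuity in (1) is deduced from the continuity of a Weil \textbf{b}-divisor $D_\xi$, using nef envelopes and multiplier ideals. None of these steps is needed for \eqref{eq:intro}. The later note of Qi \cite{Qi26} settles a different question from \cite{RU25}, the characterization of \textbf{b}-divisorial valuations.

Several of the ideas we use are known.
\begin{itemize}
\item The lower semicontinuity of $\omega$, as a supremum over sections, appears in \cite[Theorem 2.21]{DHKRS17} for the plane and in \cite[Theorem 5.11]{RU25}. For valuations see also \cite{BJ20}.
\item Proposition \ref{pro:formula} is an abstract form of the formula of Jonsson and Musta\c{t}\u{a} for the asymptotic value of one valuation on the ideals of another \cite[Lemma 2.4]{JM12}; compare \cite[Proposition 3.9]{RU25}.
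\item Comparing nearby monomial valuations by the ratios of their weights is a standard device. It is applied to $D_\xi$ in \cite[Lemma 5.19]{RU25}.
\item The nef threshold of an ideal is the reciprocal of the $s$-invariant of Cutkosky, Ein and Lazarsfeld \cite{CEL01}. A monotonicity statement for nefness, related to Lemma \ref{lem:monotone}, is \cite[Lemma 5.8]{RU25}; see Remark \ref{rem:support}.
\end{itemize}
Our contribution is to write the Seshadri constant, too, as a supremum over a fixed family of ideals, and to obtain the whole theorem from such formulas.

Section \ref{sec:prelim} recalls the definitions. Section \ref{sec:threshold} proves the formula and its consequences for an abstract threshold, and Section \ref{sec:positivity} deduces Theorem \ref{thm:main}. The last two sections are not needed for that proof. Section \ref{sec:Dxi} relates the two functions to $D_\xi$, and Section \ref{sec:line} proves Theorem \ref{thm:intro-example}.

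\section{Preliminaries on seminorms and ideals}\label{sec:prelim}

Throughout, $K$ is an algebraically closed field of characteristic zero, and $X$ is a smooth irreducible projective $K$-variety of dimension $n\ge1$. An \emph{ideal} is a coherent ideal sheaf $\fra\subseteq\cO_X$, and $V(\fra)$ is its zero set. A \emph{model} is a proper birational morphism to $X$ from a normal variety. We use the convention $0\cdot\infty=0$.

\subsection{The Berkovich space}

We recall the basic facts from \cite{Ber90,Thu07}. A point $\xi\in\frX$ consists of a scheme point $\ker\xi\in X$ and a real valuation of its residue field, trivial on $K$. It defines a semivaluation $v_\xi\colon\cO_{X,\ker\xi}\to\bbR\cup\{\infty\}$. The topology of $\frX$ is the weakest for which $\ker$ is continuous and $\xi\mapsto v_\xi(f)$ is continuous on $\ker^{-1}(U)$, for all affine open $U\subseteq X$ and $f\in\cO_X(U)$.

The \emph{center} $\red\xi$ is the unique specialization of $\ker\xi$ such that $v_\xi$ is nonnegative on $\cO_{X,\red\xi}$ and positive on its maximal ideal. The map $\red\colon\frX\to X$ is anticontinuous: preimages of open sets are closed. For $S\subseteq X$ closed, put $\frX_S=\red^{-1}(S)$.

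For an ideal $\fra$, let $v_\xi(\fra)\in[0,\infty]$ be the minimum of $v_\xi$ on the stalk $\fra_{\red\xi}$. It can be computed on any set of generators, so $v_\xi(\fra^k)=k\,v_\xi(\fra)$. For real $m>0$, the \emph{valuation ideal} $\fra_{\xi,m}$ consists of the local sections $f$ with $v_\xi(f)\ge m$, with no condition on open sets that miss $\red\xi$. Its zero set is the closure of $\red\xi$, and
\begin{equation}\label{eq:adjunction}
\fra\subseteq\fra_{\xi,m}\iff v_\xi(\fra)\ge m .
\end{equation}

\begin{lemma}\label{lem:continuous}
For every ideal $\fra$, the function $\frX\to[0,\infty]$, $\xi\mapsto v_\xi(\fra)$, is continuous.
\end{lemma}

\begin{proof}
Cover $X$ by finitely many affine open sets $U$. The closed sets $\red^{-1}(U)\subseteq\ker^{-1}(U)$ cover $\frX$. On each of them $v_\xi(\fra)=\min_i v_\xi(f_i)$, where $f_1,\dots,f_r$ generate $\fra(U)$.
\end{proof}

\subsection{Quasi-monomial seminorms}\label{sec:qm}

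Let $\pi\colon X_\pi\to X$ be a model, $p\in X_\pi$ a regular point of codimension $c\ge1$, and $z=(z_1,\dots,z_c)$ a regular system of parameters at $p$. Expand $f\in\cO_{X_\pi,p}$ as $\sum a_\alpha z^\alpha$ in $\widehat\cO_{X_\pi,p}\cong\kappa(p)[[z]]$. A weight $w\in[0,\infty]^c$ defines a point $\xi_w\in\frX$, with semivaluation
\[
v_w(f)=\min\{\langle w,\alpha\rangle\mid a_\alpha\ne0\};
\]
see \cite[Section 3]{JM12} and \cite{Thu07}. These points form the cone $\Delta_{\pi,p,z}$. The map $w\mapsto\xi_w$ identifies $(0,\infty)^c$ homeomorphically with the \emph{interior} of the cone.

We shall work on the larger set of weights $(0,\infty]^c$, where $\red\xi_w=\pi(p)$ for all $w$. Only the finitely many minimal exponents of $f$ matter in the minimum above, so $w\mapsto\xi_w$ is continuous on this set. Moreover, for real $\lambda>0$ the definition gives
\begin{equation}\label{eq:weights}
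w'_i\le\lambda w_i\ \text{ for all }i
\quad\Longrightarrow\quad
v_{w'}(\fra)\le\lambda\,v_w(\fra)\ \text{ for all ideals }\fra .
\end{equation}

\subsection{Cartier \textbf{b}-divisors of ideals}

An $\bbR$-Cartier \textbf{b}-divisor is an $\bbR$-Cartier divisor on some model, identified with its pullbacks to higher models \cite{BdFF12}. It is nef, or pseudoeffective, if it is so on one (equivalently, every) smooth projective model on which it is determined.

For a nonzero ideal $\fra$, choose a model $\mu\colon Y\to X$ with $\fra\cdot\cO_Y=\cO_Y(-F)$, where $F$ is an effective Cartier divisor, and set $Z(\fra)=-F$. Three properties are immediate.
\begin{enumerate}
\item[(Z1)] $Z(\fra^k)=kZ(\fra)$.
\item[(Z2)] If $\fra\subseteq\frb$, then $Z(\frb)-Z(\fra)$ is effective and supported over $V(\fra)$.
\item[(Z3)] $Z(\fra)\cdot C\ge0$ for every curve $C\subseteq Y$ contracted by $\mu$. Indeed, generators of $\fra$ near the point $\mu(C)$ generate $\cO_Y(-F)$ along $C$.
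\end{enumerate}

\section{The function associated to a threshold}\label{sec:threshold}

Fix a closed subset $S\subseteq X$. In the applications $S$ is either $X$ or a point.

\begin{definition}
A \emph{threshold on $S$} assigns a number $\tau(\fra)\in[0,\infty]$ to each ideal with $V(\fra)\subseteq S$, in such a way that
\[
\tau(\fra^k)=\tau(\fra)/k\quad\text{for all integers }k\ge1,
\qquad
\tau(\fra)\le\tau(\frb)\quad\text{whenever }\fra\subseteq\frb .
\]
\end{definition}

\begin{proposition}\label{pro:formula}
Let $\tau$ be a threshold on $S$ and $\xi\in\frX_S$. Then the limit $\widehat\tau(\xi)=\lim_{m\to\infty}m\,\tau(\fra_{\xi,m})$ exists in $[0,\infty]$, and
\begin{equation}\label{eq:formula}
\widehat\tau(\xi)=\sup_{V(\fra)\subseteq S}v_\xi(\fra)\,\tau(\fra).
\end{equation}
\end{proposition}

\begin{proof}
Call the supremum $\sigma$. Since $V(\fra_{\xi,m})\subseteq S$ and $v_\xi(\fra_{\xi,m})\ge m$, we have $m\,\tau(\fra_{\xi,m})\le\sigma$ for every $m$.

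Conversely, take an ideal $\fra$ with $V(\fra)\subseteq S$ and a real number $r$ with $0<r\le v_\xi(\fra)$. By \eqref{eq:adjunction} we have $\fra^{\lceil m/r\rceil}\subseteq\fra_{\xi,m}$, so
\[
m\,\tau(\fra_{\xi,m})\ \ge\ \frac{m}{\lceil m/r\rceil}\,\tau(\fra)\ \xrightarrow[m\to\infty]{}\ r\,\tau(\fra).
\]
Taking the supremum over $r$ and $\fra$ gives $\liminf_m m\,\tau(\fra_{\xi,m})\ge\sigma$.
\end{proof}

\begin{theorem}\label{thm:threshold}
Let $\tau$ be a threshold on $S$. Then $\widehat\tau$ is lower semicontinuous on $\frX_S$. For every cone $\Delta_{\pi,p,z}$ with $\pi(p)\in S$, the function $w\mapsto\widehat\tau(\xi_w)$ is continuous on $(0,\infty]^c$.
\end{theorem}

\begin{proof}
Multiplication by a constant in $[0,\infty]$ is lower semicontinuous on $[0,\infty]$. By Lemma \ref{lem:continuous}, each term in \eqref{eq:formula} is therefore lower semicontinuous in $\xi$, and so is the supremum. In particular $w\mapsto\widehat\tau(\xi_w)$ is lower semicontinuous.

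Now fix $w\in(0,\infty]^c$ and $\lambda>1$. The weights $w'\in(0,\infty]^c$ with $w'_i\le\lambda w_i$ for all $i$ form a neighborhood of $w$. On it, \eqref{eq:weights} and \eqref{eq:formula} give
\begin{equation}\label{eq:comparison}
\widehat\tau(\xi_{w'})\le\lambda\,\widehat\tau(\xi_w).
\end{equation}
Letting $\lambda\to1$ proves upper semicontinuity at $w$.
\end{proof}

\section{Continuity of the positivity functions}\label{sec:positivity}

Let $D$ be an $\bbR$-Cartier \textbf{b}-divisor. For a nonzero ideal $\fra$ put
\begin{align*}
\omega(D;\fra)&=\sup\{t\ge0\mid D+tZ(\fra)\text{ is pseudoeffective}\},\\
\varepsilon(D;\fra)&=\sup\{t\ge0\mid D+tZ(\fra)\text{ is nef}\},
\end{align*}
where $D$ is assumed pseudoeffective in the first line and nef in the second. The definitions in the introduction then read
\begin{equation}\label{eq:definition}
\omega(D,\xi)=\limsup_{m\to\infty}m\,\omega(D;\fra_{\xi,m}),
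\qquad
\varepsilon(D,\xi)=\limsup_{m\to\infty}m\,\varepsilon(D;\fra_{\xi,m}).
\end{equation}
We give the zero ideal the value $0$ for both invariants. This concerns only the trivial norm, the one point of $\frX$ with $\fra_{\xi,m}=0$, and it matches the convention of \cite[Remark 3.6]{RU25}.

By (Z1), both invariants are divided by $k$ when $\fra$ is replaced by $\fra^k$. To apply Section \ref{sec:threshold}, it remains to check monotonicity.

\subsection{The asymptotic order of vanishing}

\begin{theorem}\label{thm:omega}
Let $D$ be pseudoeffective. Then $\omega(D,\cdot)$ is lower semicontinuous on $\frX$. For every cone $\Delta_{\pi,p,z}$, the function $w\mapsto\omega(D,\xi_w)$ is continuous on $(0,\infty]^c$.
\end{theorem}

\begin{proof}
Let $0\ne\fra\subseteq\frb$ and $t\ge0$. If $D+tZ(\fra)$ is pseudoeffective, so is $D+tZ(\frb)$, by (Z2). Hence $\tau=\omega(D;\cdot)$ is a threshold on $X$. By \eqref{eq:definition} we have $\widehat\tau=\omega(D,\cdot)$, and Theorem \ref{thm:threshold} applies.
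\end{proof}

\subsection{The Seshadri constant}

\begin{lemma}\label{lem:monotone}
Let $D$ be nef and $x\in X$ a closed point. If $\fra\subseteq\frb$ are ideals with $V(\fra)\subseteq\{x\}$, then $\varepsilon(D;\fra)\le\varepsilon(D;\frb)$.
\end{lemma}

\begin{proof}
Work on a smooth projective model $\mu\colon Y\to X$ on which $D$, $Z(\fra)$ and $Z(\frb)$ are determined. Suppose that $D+tZ(\fra)$ is nef, with $t\ge0$, and let $C\subseteq Y$ be an irreducible curve.

If $C\subseteq\mu^{-1}(x)$, then $(D+tZ(\frb))\cdot C\ge0$, by (Z3) and the nefness of $D$. Otherwise, by (Z2), the curve $C$ is not contained in the support of the effective divisor $Z(\frb)-Z(\fra)$, and so
\[
(D+tZ(\frb))\cdot C\ \ge\ (D+tZ(\fra))\cdot C\ \ge\ 0 .
\]
Thus $D+tZ(\frb)$ is nef.
\end{proof}

\begin{theorem}\label{thm:epsilon}
Let $D$ be nef and $x\in X$ a closed point. Then $\varepsilon(D,\cdot)$ is lower semicontinuous on $\frX_x$. For every cone $\Delta_{\pi,p,z}$ with $\pi(p)=x$, the function $w\mapsto\varepsilon(D,\xi_w)$ is continuous on $(0,\infty]^c$.
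\end{theorem}

\begin{proof}
By Lemma \ref{lem:monotone}, $\tau=\varepsilon(D;\cdot)$ is a threshold on $\{x\}$. By \eqref{eq:definition} we have $\widehat\tau=\varepsilon(D,\cdot)$ on $\frX_x$, and Theorem \ref{thm:threshold} applies.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
On $(0,\infty)^c$ the functions in Theorems \ref{thm:omega} and \ref{thm:epsilon} are finite and locally Lipschitz. Since \eqref{eq:comparison} holds with $\lambda=\max_i w'_i/w_i$, it is enough to check finiteness at $w=(1,\dots,1)$. There $v_w=\ord_E$ for a prime divisor $E$ on a smooth projective model $Y$, which we may take to determine $D$. If $A$ is ample on $Y$ and $D+tZ(\fra)$ is pseudoeffective, then $t\ord_E(\fra)\,(E\cdot A^{n-1})\le D\cdot A^{n-1}$. So $\omega(D,\xi_w)$ is finite by \eqref{eq:formula}, and $\varepsilon\le\omega$ when $D$ is nef.
\end{remark}

\section{Comparison with the valuative divisor}\label{sec:Dxi}

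Ro\'e and Urbinati attach to $\xi$ the Weil \textbf{b}-divisor $D_\xi=\lim_m Z(\fra_{\xi,m})/m$, the limit being taken coefficientwise. Their Theorem 1.2 is another case of Theorem \ref{thm:threshold}.

\begin{corollary}
For every prime divisor $P$ over $X$, the function $\xi\mapsto\ord_P(D_\xi)$ is lower semicontinuous on $\frX$ and continuous in the interior of every cone $\Delta_{\pi,p,z}$.
\end{corollary}

\begin{proof}
The function $\tau(\fra)=1/\ord_P(\fra)$ is a threshold on $X$, and $\ord_P(D_\xi)=-1/\widehat\tau(\xi)$.
\end{proof}

At \textbf{b}-divisorial valuations, \cite[Definition 5.3]{RU25} gives a second description of the two invariants, in terms of $D+tD_\xi$. We check that it yields the same functions on the cones of Theorem \ref{thm:main}. The statement is a case of \cite[Lemma 5.10]{RU25}, and we include a proof.

A Weil \textbf{b}-divisor $W$ is pseudoeffective (resp.\ nef) if, on every smooth projective model $Y$, the class of its trace $W_Y$ is pseudoeffective (resp.\ lies in the closed movable cone). We use one outside result, the theorem of Ein, Lazarsfeld and Smith \cite[Theorem A]{ELS03}: if $v_\xi$ is a quasi-monomial valuation, there is $e\ge0$ such that
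\begin{equation}\label{eq:ELS}
\fra_{\xi,\ell m}\subseteq\fra_{\xi,m-e}^{\,\ell}
\end{equation}
for all integers $\ell\ge1$ and all $m>e$ in the value semigroup.

\begin{proposition}\label{pro:compare}
Let $\xi$ lie in the interior of $\Delta_{\pi,p,z}$. If $D$ is pseudoeffective, then
\[
\omega(D,\xi)=\sup\{t\mid D+tD_\xi\text{ is pseudoeffective}\}.
\]
If $D$ is nef and $x=\pi(p)$ is closed, then $\varepsilon(D,\xi)=\sup\{t\mid D+tD_\xi\text{ is nef}\}$.
\end{proposition}

\begin{proof}
Let $\tau$ be $\omega(D;\cdot)$ or $\varepsilon(D;\cdot)$, and let ``positive'' mean pseudoeffective or nef accordingly. The value $t=0$ is admissible in the supremum. If $0<t<\widehat\tau(\xi)$, then $D+(t/m)Z(\fra_{\xi,m})$ is positive for all large $m$. On a fixed model, the traces of these divisors lie in a finite-dimensional space of divisors and converge to the trace of $D+tD_\xi$. Hence $D+tD_\xi$ is positive.

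Conversely, suppose that $W=D+tD_\xi$ is positive, with $t\ge0$. For $m$ as in \eqref{eq:ELS}, put
\[
B=D+(t/m)Z(\fra_{\xi,m-e}).
\]
Letting $\ell\to\infty$ in \eqref{eq:ELS} shows that $G=B-W$ is effective. It suffices to prove that $B$ is positive, for then $t/m\le\tau(\fra_{\xi,m-e})$, and $m\to\infty$ gives $t\le\widehat\tau(\xi)$. This is clear in the pseudoeffective case. It is also clear if $n=1$, where the two notions coincide.

In the nef case $G$ is supported over $x$. Let $C$ be an irreducible curve on a smooth projective model $Y$ that determines $D$ and $Z(\fra_{\xi,m-e})$. If $C$ lies over $x$, then $B\cdot C\ge0$ by (Z3). Otherwise choose a smooth projective model $Y'\to Y$ with a prime divisor $F$ mapping onto $C$, and an ample divisor $A$ on $Y'$. The class of $W_{Y'}$ is a limit of movable classes, and $F$ is not a component of $G_{Y'}$. Therefore
\[
B_{Y'}\cdot F\cdot A^{n-2}=(W_{Y'}+G_{Y'})\cdot F\cdot A^{n-2}\ge0 .
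\]
By the projection formula, the left side is a positive multiple of $B\cdot C$.
\end{proof}

\section{The case of a line in projective space}\label{sec:line}

Suppose that $\pi(p)$ is not closed. If $n\le2$, the cone $\Delta_{\pi,p,z}$ is a ray, and $\varepsilon(D,\xi_w)$ is linear in $w\in(0,\infty)$ by \eqref{eq:definition}. So the first case in which continuity can fail is that of a curve in a threefold.

Let $X=\bbP^3$, with hyperplane class $H$ and coordinates $(y_1,y_2,u)$ on an affine chart $\bbA^3$. Let $L$ be the line $y_1=y_2=0$, with ideal $I_L$ and generic point $p$. The functions
\[
z_1=y_1,\qquad z_2=y_2-uy_1
\]
form a regular system of parameters at $p$. Let $\xi_s$ be the point of $\Delta_{\mathrm{id},p,z}$ with weights $(1,s)$.

\begin{theorem}\label{thm:example}
We have $\varepsilon(H,\xi_1)=1$, and $\varepsilon(H,\xi_s)\le s/2$ for every $s>1$. In particular, $\varepsilon(H,\cdot)$ is not lower semicontinuous at the interior point $\xi_1$ of $\Delta_{\mathrm{id},p,z}$.
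\end{theorem}

\begin{proof}
Let $Y$ be the blowup of $L$, with exceptional divisor $E$. Let $C$ be the intersection of $E$ with the strict transform of the plane $y_2=0$. The curve $C$ maps isomorphically onto $L$ and lies in a member of the base-point-free pencil $|H-E|$. Hence $H\cdot C=E\cdot C=1$, and $\varepsilon(H;I_L)=1$. Since $\fra_{\xi_1,m}=I_L^{\lceil m\rceil}$, we get $\varepsilon(H,\xi_1)=1$.

Now fix $s>1$, and put $\fra=\fra_{\xi_s,m}$ and $k=\lceil m/s\rceil$. The coordinate ring of $\bbA^3$ is $K[u][z_1,z_2]$, so on this chart $\fra$ is generated by the monomials $z_1^iz_2^j$ with $i+sj\ge m$. All of them have $i+j\ge k$, and $z_2^k$ is among them. Thus $\fra\cdot\cO_Y=\cO_Y(-kE)\cdot\frc$ for an ideal $\frc\subseteq\cO_Y$.

Consider the chart of $Y$ with coordinates $(y_1,r,u)$, where $y_2=ry_1$. There
\[
E=\{y_1=0\},\qquad C=\{y_1=r=0\},\qquad z_1^iz_2^j=y_1^{i+j}(r-u)^j .
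\]
Only the monomials with $i+j=k$ contribute to $\frc\cdot\cO_C$. On this chart that ideal is therefore generated by the powers $u^j$ with $0\le j\le k$ and $k+(s-1)j\ge m$. It is nonzero, and it vanishes at $u=0$ to order at least $(m-k)/(s-1)$.

Let $C'\cong C$ be the strict transform of $C$ on a log resolution of $\frc$ that is an isomorphism outside $V(\frc)$. Then $H\cdot C'=1$ and
\[
-Z(\fra)\cdot C'=k+\length(\cO_C/\frc\cdot\cO_C)\ \ge\ k+\frac{m-k}{s-1}.
\]
As $m\to\infty$ we have $k/m\to1/s$, so the right side divided by $m$ tends to $2/s$. Since $\varepsilon(H;\fra)\le1/(-Z(\fra)\cdot C')$, it follows that $\limsup_m m\,\varepsilon(H;\fra_{\xi_s,m})\le s/2$.
\end{proof}

\begin{remark}
The discontinuity persists if the Seshadri constant is defined through $D_\xi$. The closure of $\{z_2=0\}$ is a smooth quadric $Q$ containing $L$. For $s\ge1$, the valuation $v_{\xi_s}$ is unchanged if $z_1$ is replaced by any other parameter complementary to $z_2$. So, near each point of $L$, the ideal $\fra_{\xi_s,m}$ is generated by the monomials of weight at least $m$ in generators $z_1',z_2'$ of $I_L$, where $z_2'$ is a local equation of $Q$.

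Let $s>1$ be rational. If $m$ and $m/s$ are integers, these monomials are integral over $\bigl((z_1')^m,(z_2')^{m/s}\bigr)$. Hence $D_{\xi_s}=Z(\fra_{\xi_s,m})/m$ for all such $m$. Suppose that $H+tD_{\xi_s}$ is nef. The last paragraph of the proof of Proposition \ref{pro:compare}, applied with $G=0$, shows that it is nonnegative on every curve of a model that determines it. Thus $t\le m\,\varepsilon(H;\fra_{\xi_s,m})$ for all such $m$, and $t\le s/2$. On the other hand, $H+D_{\xi_1}=H-E$ is nef.
\end{remark}

\begin{remark}\label{rem:support}
For $1<s<2$ and a large integer $m$, we have $I_L^m\subseteq\fra_{\xi_s,m}$ but
\[
\varepsilon(H;I_L^m)=1/m>\varepsilon(H;\fra_{\xi_s,m}).
\]
So the point in Lemma \ref{lem:monotone} cannot be replaced by a line. The same pair of ideals shows that \cite[Lemma 5.8]{RU25} needs a restriction on the support of the difference of the two \textbf{b}-divisors.
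\end{remark}

\end{document}
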